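\documentclass[12pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\ess}{ess}

\title{Invariant means and coverings preserving\\ the bottom of the spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Polymerakis: when the bottom of the spectrum of a Schr\"odinger operator lies outside the essential spectrum, the Riemannian coverings that preserve it are exactly the amenable ones. The invariant mean is obtained directly from a minimizing sequence, by one integration by parts.
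\end{abstract}

\section{Introduction}

Passing to a covering space cannot lower the bottom of the spectrum of a Riemannian manifold. More generally, consider a Riemannian covering $p\colon M_2\to M_1$ and a smooth potential $V$ on $M_1$ that is bounded from below. The operators $S_1=\Delta+V$ and $S_2=\Delta+V\circ p$ then satisfy $\lambda_0(S_1)\le\lambda_0(S_2)$. The subject of this paper is the case of equality.

For the Laplacian on the universal covering of a closed manifold, Brooks \cite{Br1} showed that equality is equivalent to amenability of the fundamental group. Ballmann, Matthiesen and Polymerakis \cite{BMP1} proved that equality holds for every amenable covering. The converse can fail over a non-compact base. It was obtained under conditions on a fundamental domain by Brooks \cite{Br2} and by Roblin and Tapie \cite{RT}. In \cite{BMP2} it was derived from the condition $\lambda_0(S_1)\notin\sigma_{\ess}(S_1)$, together with completeness, a lower Ricci bound, and bounds on $V$ and $\grad V$. Polymerakis \cite{P} then showed that the spectral condition alone suffices.

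His proof restricts the covering to compact domains of $M_1$ and studies the Neumann problem on their preimages. After changing the metric, attaching cylinders and constructing a new potential, it appeals to \cite{BMP2}, which rests on inequalities of Cheeger, Buser and Cheng--Yau. A cut-off argument leads back to $M_1$. Ballmann and Polymerakis \cite[Section 5]{BP1} simplified the middle step by doubling the domains, which reduces it to an extension of Brooks' theorem to arbitrary, possibly non-connected, coverings of closed manifolds. Their treatment of orbifolds \cite{BP2} also passes through the case of a closed base.

We give a proof that makes none of these reductions. It is based on the following elementary description of amenability. Write $M^\circ$ for the interior of a manifold $M$, and
\[
p_*(w)(z):=\sum_{y\in p^{-1}(z)}w(y)
\]
for the sum over the fibers of a non-negative or compactly supported function $w$ on $M_2$.

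\begin{theorem}\label{criterion}
The following properties of a Riemannian covering $p\colon M_2\to M_1$ are equivalent.
\begin{enumerate}
\item[(i)] The covering is amenable.
\item[(ii)] For each compact $K\subset M_1$, there are $u_n\in C_c^\infty(M_2)$ such that, uniformly on $K$,
\begin{equation}\label{almost}
p_*(u_n^2)\to1\quad\text{and}\quad p_*(\|\grad u_n\|^2)\to0.
\end{equation}
\item[(iii)] There are $u_n\in C^\infty(M_2^\circ)$ for which \eqref{almost} holds in $L^1_{\mathrm{loc}}(M_1^\circ)$.
\end{enumerate}
\end{theorem}

From it we deduce both implications of Polymerakis' theorem.

\begin{theorem}[{\cite[Theorem 1.2]{P}}]\label{main}
Suppose that a Schr\"odinger operator $S_1$ on $M_1$ satisfies $\lambda_0(S_1)\notin\sigma_{\ess}(S_1)$. Then a Riemannian covering $p\colon M_2\to M_1$ is amenable precisely when the lift $S_2$ of $S_1$ satisfies $\lambda_0(S_2)=\lambda_0(S_1)$.
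\end{theorem}

In one direction, we multiply a lifted test function by the functions in (ii). In the other, we divide a minimizing sequence on $M_2$ by the lifted ground state of $S_1$ and obtain functions as in (iii). No isoperimetric, Poincar\'e or Harnack inequality is used, and no case of Brooks' theorem is assumed. From elliptic theory we need only interior regularity and the strong maximum principle. The manifolds may be incomplete and the covering need not be normal. The same argument covers Neumann boundary conditions, and so it also proves \cite[Theorems 1.1, 4.1 and 5.1]{P}.

Several ingredients are borrowed. The pushdown of a function comes from \cite{BMP1}, and pushdowns of minimizing sequences are used in \cite{BMP2,P}. Division by a positive eigenfunction appears in \cite{Br2,Sul}. The proof of (i)$\Rightarrow$(ii) is a shorter form of the construction with partitions of unity in \cite{BMP1}. Closest in spirit to Theorem \ref{criterion} is the work of Sunada \cite{Sun}, who compared the bottom of the spectrum of a twisted Laplacian on a closed manifold with the almost invariance of vectors in the twisting representation. Obtaining a mean from almost invariant probability measures is classical \cite{Day}, and the relation between amenability and primitives of volume forms is also known (cf.\ \cite{BW}). The simplification lies in observing that the purely local condition (iii) forces amenability over any base, and that a minimizing sequence satisfies it without being cut off.

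Section \ref{prelim} fixes notation and lists the standard facts we use. Theorem \ref{criterion} is proved in Section \ref{seccrit}, and Theorem \ref{main}, with its Neumann version, in Section \ref{secmain}. Section \ref{secapp} applies the method to infinite sheeted coverings.

\section{Preliminaries}\label{prelim}

Manifolds are second countable and may have smooth boundary, and functions are real valued. The base $M_1$ is connected, while $M_2$ needs to be connected only in Section \ref{secapp}. Functions in $C_c^\infty(M)$ need not vanish on $\partial M$.

On a connected oriented manifold without boundary, a compactly supported form of top degree with integral zero has a compactly supported primitive \cite[Theorem 17.30]{Lee}. In Riemannian terms, this reads as follows.

\begin{proposition}\label{deRham}
On a connected orientable Riemannian manifold without boundary, every smooth compactly supported function with integral zero is the divergence of a smooth compactly supported vector field.
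\end{proposition}

\subsection{Schr\"odinger operators}

Consider $S=\Delta+V$ on a Riemannian manifold $M$, where $\Delta=-\dive\grad$ and $V$ is smooth with $\inf V>-\infty$. Put
\[
Q(f):=\int_M(\|\grad f\|^2+Vf^2),
\]
and let $H_V(M)$ be the completion of $C_c^\infty(M)$ in the norm $(Q(f)+(1-\inf V)\|f\|_{L^2}^2)^{1/2}$. This space embeds continuously in $H^1(M)$. By mollification in charts, it contains all locally Lipschitz functions of compact support. We write $S^N$ for the self-adjoint operator of the closed form $Q$ on $H_V(M)$, and $\sigma_{\ess}^N(S)$ for its essential spectrum. The bottom of its spectrum is
\begin{equation}\label{rayleigh}
\lambda_0^N(S)=\inf\{Q(f): f\in C_c^\infty(M),\ \|f\|_{L^2}=1\},
\end{equation}
and the infimum over $H_V(M)$ is the same \cite[Chapter VI]{Kato}.

If $\partial M=\emptyset$, then $S^N$ is the Friedrichs extension of $S$ on $C_c^\infty(M)$, and the superscript may be omitted. Otherwise it is the Neumann operator, defined in \cite{P} as the Friedrichs extension of $S$ on those $f\in C_c^\infty(M)$ whose inward normal derivative $\nu(f)$ vanishes. The definitions agree because such functions are dense in $H_V(M)$. Indeed, given $f\in C_c^\infty(M)$, subtract $t\,\theta(t/\varepsilon)\,\nu(f)(x)$ in boundary normal coordinates $(x,t)$, where $\theta\in C_c^\infty([0,1))$ and $\theta(0)=1$. This correction is uniformly bounded in $C^1$, and its support lies in a fixed compact set and has volume $O(\varepsilon)$.

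Suppose that $\lambda_0^N(S)=0\notin\sigma_{\ess}^N(S)$. Then $0$ is an isolated eigenvalue, and the orthogonal projection $P$ onto its eigenspace has finite rank. By the spectral theorem, there is $\delta>0$ with
\begin{equation}\label{gap}
Q(h)\ge\delta\,\|h-Ph\|_{L^2}^2\quad\text{for all }h\in H_V(M).
\end{equation}

The next statement combines interior regularity \cite[Corollary 8.11]{GT} with the strong maximum principle \cite[Theorem 3.5]{GT}, applied to $(\Delta+\max\{V,0\})\varphi\ge0$.

\begin{proposition}\label{positive}
If $M$ is connected, a non-negative weak solution $\varphi\in H^1_{\mathrm{loc}}(M^\circ)$ of $S\varphi=0$ is smooth in $M^\circ$, and is either identically zero or everywhere positive there.
\end{proposition}

\subsection{Amenable coverings}

Given a Riemannian covering $p\colon M_2\to M_1$, choose $x\in M_1^\circ$ and set $\Gamma:=\pi_1(M_1,x)$ and $X:=p^{-1}(x)$. Lifting loops defines a right action $(y,g)\mapsto yg$ of $\Gamma$ on $X$. One calls $p$ \emph{amenable} if $\ell^\infty(X)$ carries a $\Gamma$-invariant \emph{mean}, that is, an invariant positive linear functional $m$ with $m(1)=1$. We use one half of F\o lner's criterion.

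\begin{proposition}[{\cite[Theorems 4.4 and 4.9]{Ro}}]\label{folner}
Suppose that $p$ is amenable. Given a finite $G\subset\Gamma$ and $\varepsilon>0$, some non-empty finite $F\subset X$ satisfies $\#(F\smallsetminus Fg)<\varepsilon\,\#F$ for every $g\in G$.
\end{proposition}

Let $q\colon\tilde M\to M_1$ be the universal Riemannian covering, and fix $\tilde x\in q^{-1}(x)$. Identify $g\in\Gamma$ with the deck transformation that takes $\tilde x$ to the endpoint of the lift of $g$ starting at $\tilde x$. For $y\in X$, let $q_y\colon\tilde M\to M_2$ be the lift of $q$ with $q_y(\tilde x)=y$. It is a Riemannian covering of a component of $M_2$. Uniqueness of lifts gives
\begin{equation}\label{equiv}
q_y\circ g=q_{yg}.
\end{equation}
For each $z\in\tilde M$, the map $y\mapsto q_y(z)$ is a bijection from $X$ to $p^{-1}(q(z))$, since it is given by lifting to $M_2$ the projection of a path from $\tilde x$ to $z$. Hence, for a function $w\ge0$ on $M_2$,
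\begin{equation}\label{sum}
\sum_{y\in X}w\circ q_y=p_*(w)\circ q.
\end{equation}
Finally, $\int_{M_1}p_*(w)=\int_{M_2}w$ if $w$ is measurable and non-negative, or continuous and compactly supported.

\section{A characterization of amenable coverings}\label{seccrit}

This section is devoted to Theorem \ref{criterion}. We start with the implication that replaces the isoperimetric arguments of the earlier proofs.

\begin{lemma}\label{mean}
If $u_n\in C^\infty(M_2^\circ)$ satisfy \eqref{almost} in $L^1_{\mathrm{loc}}(M_1^\circ)$, then $p$ is amenable.
\end{lemma}

\begin{proof}
Since $q$ is a local isometry, the limits \eqref{almost}, composed with $q$, hold in $L^1_{\mathrm{loc}}(\tilde M^\circ)$. Fix a non-negative $\eta\in C_c^\infty(\tilde M^\circ)$ with integral one, and define weights on $X$ by
\[
\mu_n(y):=\int_{\tilde M}\eta\,(u_n\circ q_y)^2\ge0.
\]
By \eqref{sum}, their total mass is $\int_{\tilde M}\eta\cdot(p_*(u_n^2)\circ q)$, which tends to one.

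Let $g\in\Gamma$. The function $\eta\circ g^{-1}-\eta$ has integral zero, and $\tilde M^\circ$ is connected and orientable. By Proposition \ref{deRham}, we may write $\eta\circ g^{-1}-\eta=\dive Z$, with $Z$ compactly supported in $\tilde M^\circ$ and independent of $n$ and $y$. Using \eqref{equiv}, changing variables and integrating by parts, we get
\[
\mu_n(yg)-\mu_n(y)=\int_{\tilde M}(u_n\circ q_y)^2\dive Z
=-2\int_{\tilde M}(u_n\circ q_y)\,\langle\grad(u_n\circ q_y),Z\rangle .
\]
The Cauchy--Schwarz inequality and \eqref{sum} now give
\[
\sum_{y\in X}|\mu_n(yg)-\mu_n(y)|
\le2\max\|Z\|\Big(\int_{\supp Z}p_*(u_n^2)\circ q\Big)^{1/2}
\Big(\int_{\supp Z}p_*(\|\grad u_n\|^2)\circ q\Big)^{1/2}.
\]
The first integral stays bounded and the second tends to zero, so the left hand side tends to zero for every $g\in\Gamma$.

By the Banach--Alaoglu theorem, the functionals $\xi\mapsto\sum_y\mu_n(y)\xi(y)$ on $\ell^\infty(X)$ have a weak-$*$ cluster point $m$. It is positive, satisfies $m(1)=1$, and is $\Gamma$-invariant by the last estimate.
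\end{proof}

\begin{lemma}\label{cutoff}
If $p$ is amenable and $K\subset M_1$ is compact, then there are $u_n\in C_c^\infty(M_2)$ satisfying \eqref{almost} uniformly on $K$.
\end{lemma}

\begin{proof}
Take finitely many functions in $C_c^\infty(M_1)$, each supported in an open set evenly covered by $q$, whose sum is one on an open set $U\supset K$. Lifting each of them to a single sheet and adding, we obtain $\chi\in C_c^\infty(\tilde M)$ with $\sum_{g\in\Gamma}\chi\circ g^{-1}=1$ on $q^{-1}(U)$. The open set $\Omega:=\{\chi\ne0\}\cap q^{-1}(U)$ projects onto $U$. On $\Omega$, the function $\chi\circ g^{-1}$ vanishes unless $g$ belongs to the finite set
\[
G:=\{g\in\Gamma: g(\supp\chi)\cap\supp\chi\ne\emptyset\}.
\]

For $\varepsilon>0$, choose $F$ as in Proposition \ref{folner}. Then $\xi:=(\#F)^{-1/2}1_F$ is a unit vector in $\ell^2(X)$, and $\sum_y(\xi(yg)-\xi(y))^2<2\varepsilon$ for $g\in G$. Define
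\[
u:=\sum_{y\in F}\xi(y)\,(q_y)_*(\chi)\in C_c^\infty(M_2).
\]
By \eqref{equiv} and the bijection described after it, the solutions $(y',z')$ of $q_{y'}(z')=q_y(z)$ are exactly the pairs $(yg,g^{-1}z)$ with $g\in\Gamma$. Thus $u\circ q_y=\sum_{g\in\Gamma}\xi(yg)\,\chi\circ g^{-1}$, and therefore
\[
u\circ q_y-\xi(y)=\sum_{g\in G}\big(\xi(yg)-\xi(y)\big)\,\chi\circ g^{-1}\quad\text{on }\Omega.
\]
Take the $\ell^2$-norm in $y$ of this identity and of its gradient. By \eqref{sum} and the triangle inequality,
\[
|p_*(u^2)^{1/2}-1|\le C\sqrt{2\varepsilon}\quad\text{and}\quad p_*(\|\grad u\|^2)^{1/2}\le C\sqrt{2\varepsilon}\quad\text{on }U,
\]
where $C:=\#G\cdot\max(|\chi|+\|\grad\chi\|)$ does not depend on $\varepsilon$. Taking $\varepsilon=1/n$ gives $u_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
Lemma \ref{cutoff} is (i)$\Rightarrow$(ii), and Lemma \ref{mean} is (iii)$\Rightarrow$(i). A diagonal sequence along a compact exhaustion of $M_1$ gives (ii)$\Rightarrow$(iii).
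\end{proof}

\section{Arbitrary Riemannian coverings}\label{secmain}

We now prove Theorem \ref{main} in a form that allows boundary. In what follows, $p\colon M_2\to M_1$ is a Riemannian covering, $S_1=\Delta+V$ is a Schr\"odinger operator on $M_1$ with lift $S_2$, and $Q_1$, $Q_2$ are their quadratic forms.

\begin{theorem}\label{general}
If $p$ is amenable, then $\lambda_0^N(S_2)=\lambda_0^N(S_1)$. Conversely, if this equality holds and $\lambda_0^N(S_1)\notin\sigma_{\ess}^N(S_1)$, then $p$ is amenable.
\end{theorem}

Following \cite[Section 4]{BMP1}, we call $h:=p_*(f^2)^{1/2}$ the \emph{pushdown} of $f\in C_c^\infty(M_2)$. We keep track of the energy lost in passing from $f$ to $h$.

\begin{lemma}\label{push}
The pushdown $h$ of $f$ lies in $H_V(M_1)$, and $\|h\|_{L^2}=\|f\|_{L^2}$. The function
\[
D(f):=p_*(\|\grad f\|^2)-\|\grad h\|^2
\]
is non-negative almost everywhere, and $\int_{M_1}D(f)=Q_2(f)-Q_1(h)$. In particular, $\lambda_0^N(S_1)\le\lambda_0^N(S_2)$.
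\end{lemma}

\begin{proof}
Over a small evenly covered open set, only finitely many sheets meet $\supp f$. There $h$ is the Euclidean norm of a smooth map to some $\mathbb R^k$, whose components are the restrictions of $f$ to these sheets. Since the norm is $1$-Lipschitz, $h$ is locally Lipschitz, and $D(f)\ge0$ wherever $h$ is differentiable. The support of $h$ lies in the compact set $p(\supp f)$. The two equalities follow from $\int_{M_1}p_*(w)=\int_{M_2}w$, and the last assertion from \eqref{rayleigh}.
\end{proof}

\begin{lemma}\label{key}
Assume that $\lambda_0^N(S_1)=0$. Let $f_n\in C_c^\infty(M_2)$ satisfy $\|f_n\|_{L^2}=1$ and $Q_2(f_n)\to0$, and suppose that their pushdowns $h_n$ converge in $L^2(M_1)$ to a function $\varphi$. Then $\varphi$ is smooth and positive in $M_1^\circ$, and the functions $u_n:=f_n/(\varphi\circ p)$ satisfy \eqref{almost} in $L^1_{\mathrm{loc}}(M_1^\circ)$.
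\end{lemma}

\begin{proof}
The form $Q_1$ is non-negative. By Lemma \ref{push}, the non-negative numbers $Q_1(h_n)$ and $\int_{M_1}D(f_n)$ add up to $Q_2(f_n)$, so both tend to zero. Since $Q_1(h_n-h_k)\le2Q_1(h_n)+2Q_1(h_k)$, the convergence $h_n\to\varphi$ takes place in $H_V(M_1)$, and $Q_1(\varphi)=0$. Thus $\varphi$ minimizes $Q_1$ and solves $S_1\varphi=0$ weakly. As $\varphi\ge0$ and $\|\varphi\|_{L^2}=1$, Proposition \ref{positive} shows that $\varphi$ is smooth and positive in $M_1^\circ$.

It follows that $p_*(u_n^2)=h_n^2/\varphi^2\to1$ in $L^1_{\mathrm{loc}}(M_1^\circ)$. For the second limit, put $W:=\grad\log\varphi$. Expanding the square on each sheet and using $p_*(f_n^2)=h_n^2$, we find that almost everywhere in $M_1^\circ$,
\begin{align*}
\varphi^2\,p_*(\|\grad u_n\|^2)
&=p_*(\|\grad f_n\|^2)-\langle\grad(h_n^2),W\rangle+h_n^2\|W\|^2\\
&=D(f_n)+\|\grad h_n-h_nW\|^2 .
\end{align*}
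We have seen that $D(f_n)\to0$ in $L^1(M_1)$. Moreover, $\grad h_n-h_nW$ tends to $\grad\varphi-\varphi W=0$ in $L^2_{\mathrm{loc}}(M_1^\circ)$. Since $1/\varphi$ is locally bounded in $M_1^\circ$, the second limit follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Suppose that $p$ is amenable, and let $v\in C_c^\infty(M_1)$ with $\|v\|_{L^2}=1$. Take $u_n$ from Lemma \ref{cutoff} for $K=\supp v$, and set $f_n:=(v\circ p)u_n\in C_c^\infty(M_2)$. Then
\[
\int_{M_2}f_n^2=\int_{M_1}v^2\,p_*(u_n^2)\to1,\qquad
\int_{M_2}(V\circ p)f_n^2=\int_{M_1}Vv^2\,p_*(u_n^2)\to\int_{M_1}Vv^2 .
\]
In the same way, in $\grad f_n=u_n\grad(v\circ p)+(v\circ p)\grad u_n$, the squared $L^2$-norm of the first term tends to $\int_{M_1}\|\grad v\|^2$, and that of the second tends to zero. Hence $Q_2(f_n)\to Q_1(v)$. By \eqref{rayleigh}, $\lambda_0^N(S_2)\le\lambda_0^N(S_1)$, and Lemma \ref{push} gives equality.

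Conversely, suppose that $\lambda_0^N(S_2)=\lambda_0^N(S_1)\notin\sigma_{\ess}^N(S_1)$. After adding a constant to $V$, this common value is zero. Choose $f_n\in C_c^\infty(M_2)$ with $\|f_n\|_{L^2}=1$ and $Q_2(f_n)\to0$. By \eqref{gap} and Lemma \ref{push}, the pushdowns $h_n$ satisfy
\[
\delta\,\|h_n-Ph_n\|_{L^2}^2\le Q_1(h_n)\le Q_2(f_n)\to0 .
\]
The sequence $(Ph_n)$ is bounded in a finite dimensional space, so a subsequence of $(h_n)$ converges in $L^2(M_1)$. Lemmas \ref{key} and \ref{mean}, applied along this subsequence, show that $p$ is amenable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
This is the case $\partial M_1=\emptyset$ of Theorem \ref{general}.
\end{proof}

\begin{remark}
Applying Theorem \ref{main} to $p\colon M_2^\circ\to M_1^\circ$ gives the statement for Dirichlet boundary conditions. If $M_1$ is compact, its essential spectrum is empty. For $V=0$, Theorem \ref{general} then says that $p$ is amenable exactly when the Neumann spectrum of $M_2$ starts at zero, which is the content of \cite[Theorems 1.1 and 4.1]{P}.
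\end{remark}

\section{An application}\label{secapp}

The hypothesis on the essential spectrum served only to make the pushdowns converge. They also converge when the minimizing sequence itself does, and this recovers \cite[Proposition 6.1]{P}.

\begin{proposition}
Suppose that $M_2$ is connected, that $p$ has infinitely many sheets, and that $\lambda_0^N(S_2)=\lambda_0^N(S_1)$. Then $\lambda_0^N(S_2)$ is not an eigenvalue of $S_2^N$, and hence lies in $\sigma_{\ess}^N(S_2)$.
\end{proposition}

\begin{proof}
Normalize the common bottom to be zero, and suppose that $S_2^Nf=0$ with $\|f\|_{L^2}=1$. Choose $f_n\in C_c^\infty(M_2)$ of unit $L^2$-norm converging to $f$ in $H_{V\circ p}(M_2)$, so that $Q_2(f_n)\to0$. By the triangle inequality on each fiber, the pushdowns satisfy $(h_n-h_k)^2\le p_*((f_n-f_k)^2)$. They therefore converge in $L^2(M_1)$ to some $\varphi$ of norm one.

By Lemma \ref{key}, the gradients of $u_n=f_n/(\varphi\circ p)$ tend to zero in $L^2_{\mathrm{loc}}(M_2^\circ)$, while $u_n\to f/(\varphi\circ p)$ in the same sense. Since $M_2^\circ$ is connected, $f$ is a non-zero constant multiple of $\varphi\circ p$. This is impossible, because $\int_{M_2}(\varphi\circ p)^2=\#X=\infty$.
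\end{proof}

\end{document}
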